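# A sharp solution of Protasov's problem on difference sets in partitions of groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1995 Protasov asked whether every partition of a group $G$ into $n$ cells has a cell $A$ such that $n$ translates of $AA^{-1}$ cover $G$ (Kourovka Notebook, Problem 13.44). We show that the answer is negative for every $n\ge4$, already in the free group of rank two. We determine the optimal number of translates for every $n$ and show that it is asymptotic to $(en)^{-1}\max_q q^{\,n+1-q}$. The optimum is attained in every countable acylindrically hyperbolic group.

## 1. Introduction

For a subset $S$ of a group $G$, let $\operatorname{cov}(S)$ be the least size of a finite set $F$ with $FS=G$, or $\infty$ if there is none. Put
$$\Phi_G(n)=\sup_{G=A_1\sqcup\dots\sqcup A_n}\ \min_i\operatorname{cov}(A_iA_i^{-1}),\qquad \Phi(n)=\sup_G\Phi_G(n).$$
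We allow empty cells. In an infinite group this changes nothing, since an empty cell can be replaced by a singleton taken from an infinite cell.

**Problem** (Protasov [9, Problem 13.44]). Is $\Phi(n)\le n$?

### Previous results

The answer is positive for amenable groups and for $n\le3$; see the survey [2]. In general, Protasov and Banakh proved $\Phi(n)\le2^{2^{n-1}-1}$, and Slobodianiuk improved this to $n!$ (see [2, §2]). Banakh and Frączyk [1] proved that $n$ translates suffice if $AA^{-1}$ is replaced by $AA^{-1}A$.

The best known upper bound comes from a recursion due to Slobodianiuk. Let $\mathbb N=\{0,1,\dots\}$, let $e_1,\dots,e_n$ be the unit vectors of $\mathbb N^n$, and fix $\mathbf k=(k_1,\dots,k_n)\in\mathbb N^n$. Let $R_1,\dots,R_n\subseteq\mathbb N^n$ be the smallest sets such that $e_i\in R_i$ and
$$x\in R_1+\dots+R_n,\quad x_i\le k_i\quad\Longrightarrow\quad x-x_ie_i\in R_i. \tag{1}$$
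Call $\mathbf k$ **forcing** if $0\in R_i$ for some $i$. Let $s(n)$ be the least $k$ for which $(k,\dots,k)$ is forcing.

A coordinate that exceeds its bound can never be deleted later. So a derivation of $0$ uses only vectors $x\le\mathbf k$, and $s(n)$ is the computable number denoted $s_{-\infty}(n)$ in [3] and $\hbar(n)$ in [2].

Banakh, Ravsky and Slobodianiuk [3] proved, for $n\ge2$,
$$\Phi(n)\le s(n)\le\max_{1\le q\le n}\sum_{p=0}^{n-q}q^p,\qquad s(n)>\phi(n):=\sup_{1<x<n}\frac{x^{n-x}-1}{x-1}. \tag{2}$$
They asked whether $s(n)=O(\phi(n))$ [3, end of §1]. Their lower bound concerns only the recursion. To my knowledge, the only lower bound known for $\Phi(n)$ itself was the trivial one, $\Phi(n)\ge n$.

### New results

**Theorem A.** *Let $G$ be a nonabelian free group or, more generally, any group with a countable acylindrically hyperbolic quotient. Let $\mathbf k\in\mathbb N^n$. There is a partition $G=A_1\sqcup\dots\sqcup A_n$ with*
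$$\operatorname{cov}(A_iA_i^{-1})>k_i\quad\text{for all }i$$
*if and only if $\mathbf k$ is not forcing. Moreover, $\Phi(n)=\Phi_G(n)=s(n)$ for all $n$.*

**Corollary B.** *Protasov's problem has a negative answer for every $n\ge4$. In particular, the free group of rank two has a partition into four cells with $\operatorname{cov}(A_iA_i^{-1})\ge5$ for every $i$.*

**Theorem C.** *Let $Q(n)=\max\{q^{\,n+1-q}:q=1,\dots,n\}$. Then $\Phi(n)>Q(n)/(en)$ for all $n$, and*
$$\Phi(n)=(1+o(1))\,\frac{Q(n)}{en}.$$

Thus $\log\Phi(n)=n\log n-n\log\log n-n+o(n)$. Theorem C improves the explicit upper bound in (2) by a factor of at least $(e-o(1))\log n$. It also gives $s(n)/\phi(n)\to\infty$, which answers the question of [3] negatively.

### Method

A related covering argument appears in Di Nasso's paper [6, Lemma 3.2 and Theorem 3.3], which refines work of Stewart–Tijdeman and Ruzsa. It combines a greedy step,
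$$t\notin FAA^{-1}\iff tA\cap FA=\varnothing, \tag{3}$$
with a density bound that limits how often the step can be repeated. Without an invariant density, the same step leads to the recursion (1).

We prove that this argument has a converse: it detects every obstruction. For each prospective covering set $F$ we choose a witness $t$ for (3) in advance, on a scale much larger than all earlier choices. The resulting constraints can be separated one at a time, like the edges of a forest (Section 4). Such a system can be satisfied unless the greedy step itself gives a contradiction (Sections 2 and 3).

For free groups the proof is self-contained.

## 2. The greedy step

Fix $\mathbf k$ and order $\mathbb N^n$ coordinatewise. Put
$$\Sigma=R_1+\dots+R_n,\qquad U=\{u\in\mathbb N^n:u\ge x\text{ for some }x\in\Sigma\}.$$
Note that $(1,\dots,1)\in U$.

**Lemma 1.**

(a) *If $u,v\in\mathbb N^n$, $u+e_i\in U$ and $v+k_ie_i\in U$, then $u+v\in U$.*

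(b) *The vector $\mathbf k$ is forcing if and only if $0\in U$, that is, if and only if $0\in R_j$ for every $j$.*

*Proof.* (a) If $v_i\ge1$, then $u+v\ge u+e_i$ and we are done. Suppose $v_i=0$. Applying (1) to an element of $\Sigma$ below $v+k_ie_i$ gives some $r\in R_i$ with $r\le v$.

We claim that if $w\in R_l$ and $w_i\ge1$, then some $w'\in R_l$ satisfies $w'\le w-e_i+r$. We use induction on the derivation of $w$.

If $w=e_l$, then $l=i$ and we take $w'=r$. Otherwise $w=y-y_le_l$, where $y\in\Sigma$ is a sum of previously derived vectors, $y_l\le k_l$, and $l\ne i$. If $r_l\ge1$, take $w'=e_l$. If $r_l=0$, apply the induction hypothesis to a summand of $y$ with positive $i$-th coordinate. This gives $y'\in\Sigma$ with $y'\le y-e_i+r$. Then $y'_l\le k_l$, and $w'=y'-y'_le_l$ works. This proves the claim.

Now take $y\in\Sigma$ with $y\le u+e_i$. If $y_i=0$, then $y\le u$. Otherwise the claim, applied to a summand of $y$, gives $y'\in\Sigma$ with $y'\le y-e_i+r\le u+v$.

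(b) If $0\in R_i$, then $k_ie_i\in U$ by (1). Part (a) with $v=0$ shows that $(j+1)e_i\in U$ implies $je_i\in U$. Hence $0\in U$. The converse is clear. ∎

The next proposition is the known half of Theorem A, from [3]. We include its short proof.

**Proposition 2.** *If a group has a partition with $\operatorname{cov}(A_iA_i^{-1})>k_i$ for all $i$, then $\mathbf k$ is not forcing.*

*Proof.* We show by induction that for each $r\in R_i$ there are sets $F_j$ with $|F_j|\le r_j$ and $A_i\subseteq\bigcup_jF_jA_j$. This is clear for $r=e_i$.

For $x$ as in (1), the induction hypothesis gives $G=\bigcup_jF_jA_j$ with $|F_j|\le x_j$. Since $|F_i|\le k_i$, (3) provides $t$ with $tA_i\cap F_iA_i=\varnothing$. Thus $A_i\subseteq\bigcup_{j\ne i}t^{-1}F_jA_j$, as required.

If $\mathbf k$ were forcing, Lemma 1(b) would now make every cell empty. ∎

## 3. Links and colourings

Let $F_1,F_2,\dots$ be nonempty finite subsets of $G$, and let $t_1,t_2,\ldots\in G$. A **link of level $j$** is a pair $(g,j)$ with $g\in G$. Its two **ends** are the sets $gF_j$ and $\{gt_j\}$, and its **support** is their union. The support of a family of links is the union of their supports.

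A **cut** of a family $\mathcal A$ of links is a set $W\subseteq G$ such that:

- one link of $\mathcal A$ has one end contained in $W$ and the other end disjoint from $W$;
- the support of each other link of $\mathcal A$ is contained in $W$ or disjoint from $W$.

The complement of a cut is a cut. We call $(F_j,t_j)_{j\ge1}$ **forest-like** if every nonempty finite family of links has a cut.

Suppose each level $j$ is assigned a colour $i(j)\in\{1,\dots,n\}$ with $|F_j|\le k_{i(j)}$. A colouring $\chi:G\to\{1,\dots,n\}$ **respects** a link of level $j$ if the colour $i(j)$ is absent from at least one of its two ends.

**Proposition 3.** *If $(F_j,t_j)$ is forest-like and $\mathbf k$ is not forcing, then some colouring respects all links.*

*Proof.* We prove the following statement by induction on $|\mathcal A|$.

> Let $\mathcal A$ be a finite family of links. Let $X_1,\dots,X_n\subseteq G$ be finite sets with $(|X_1|,\dots,|X_n|)\notin U$. Then some colouring respects $\mathcal A$ and, for each $l$, does not use colour $l$ on $X_l$.

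Suppose $\mathcal A$ is empty. Since $(1,\dots,1)\in U$, some $X_l$ is empty, and the constant colouring $l$ works.

Otherwise take a cut $W$. Let $(g,j)$ be the link it separates, and put $i=i(j)$. We may assume that $gt_j\in W$ and $gF_j\cap W=\varnothing$. Put
$$u_l=|X_l\cap W|,\qquad v_l=|X_l\setminus W|.$$
Since $u+v\notin U$, neither $u$ nor $v$ is in $U$. By Lemma 1(a), either $u+e_i\notin U$ or $v+k_ie_i\notin U$.

In the first case add $gt_j$ to $X_i$. Otherwise add $gF_j$ to $X_i$. After this change, the size vectors of $(X_l\cap W)_l$ and $(X_l\setminus W)_l$ are both still outside $U$.

Apply the induction hypothesis to the links supported in $W$, with the sets $X_l\cap W$. Apply it also to the links supported outside $W$, with the sets $X_l\setminus W$. Use the first colouring on $W$ and the second on $G\setminus W$. The result avoids colour $l$ on $X_l$ and respects every link of $\mathcal A$ other than $(g,j)$. It also respects $(g,j)$, because one end of that link was added to $X_i$. This completes the induction.

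Since $0\notin U$, we may take all $X_l$ empty. So every finite family of links is respected by some colouring. Compactness of $\{1,\dots,n\}^G$ finishes the proof. ∎

## 4. Choosing the witnesses

### 4.1 Projections to lines

Let $H=\langle a\rangle$ be a proper infinite cyclic subgroup of $G$. Call its left cosets **lines**, and give each line the metric $\operatorname{dist}(ga^i,ga^j)=|i-j|$.

A **projection system** consists of such a subgroup, a constant $\theta\ge0$, and a map $\pi_L:G\to L$ for each line $L$, subject to the axioms below. They are a version of the axioms of Bestvina, Bromberg and Fujiwara [4]. Write $d_L(x,y)=\operatorname{dist}(\pi_L(x),\pi_L(y))$.

- **(P0)** We have $\pi_{gL}(gx)=g\pi_L(x)$. The map $\pi_L$ is the identity on $L$ and is constant on each line $K\ne L$. We may therefore write $\pi_L(K)$, $d_L(x,K)$, and so on.
- **(P1)** If $K\ne L$ and $d_K(x,L)>\theta$, then $d_L(x,K)\le\theta$.
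- **(P2)** For every $g\in G$, the number $\|g\|:=\sup_Ld_L(1,g)$ is finite.

By equivariance, $d_L(x,xg)\le\|g\|$ and $\|g^{-1}\|=\|g\|$. An element preserving two distinct lines $K,L$ fixes the point $\pi_L(K)\in G$, so it is the identity.

**Free groups.** In the free group on $a,b$, let $\pi_L$ be nearest-point projection in the Cayley tree. Distinct lines are disjoint subtrees joined by a unique shortest path. Hence (P0) and (P1) hold with $\theta=0$. Also, $\|g\|$ is at most the word length of $g$.

The next lemma is needed only for the extension beyond free groups.

**Lemma 4.** *Every acylindrically hyperbolic group has a quotient with a projection system.*

*Proof.* We use two standard results.

First, the quotient $G$ by the maximal finite normal subgroup is acylindrically hyperbolic. It acts on a hyperbolic graph with a loxodromic WPD element $a$ whose maximal elementary subgroup is exactly $H=\langle a\rangle$ ([5, §6], [8, §5]). In particular, $H\cap gHg^{-1}=1$ for $g\notin H$.

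Second, identify each line $gH$ with the orbit $gH\cdot o$ of a base point. By [4, Theorem H] (see also [5, §4.5]), there is a constant $\theta_0$ such that nearest-point projections between distinct lines have these properties:

- each projection has diameter at most $\theta_0$;
- among the three projection distances determined by three distinct lines, at most one exceeds $\theta_0$;
- two given lines have projection distance greater than $\theta_0$ on only finitely many other lines.

The orbit metric on a line is bi-Lipschitz equivalent to ours. Since $G$ acts freely on ordered pairs of distinct lines, we can equivariantly choose one point $\pi_L(K)$ in each projection. Put $\pi_L(x)=x$ for $x\in L$, and $\pi_L(x)=\pi_L(xH)$ otherwise. Then (P0) holds by construction. The listed properties give (P1), for a suitable $\theta$, and (P2). ∎

The rest of this section proves the following.

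**Proposition 5.** *Suppose $G$ has a projection system, and let $b\notin H$. For every sequence of nonempty finite sets $F_j\subseteq G$ there are positive integers $N_j$ such that, with*
$$t_j=a^{N_j}b\,a^{N_j}b\,a^{N_j},$$
*the sequence $(F_j,t_j)$ is forest-like.*

### 4.2 A ping-pong lemma at one scale

Fix $D\ge0$. Put
$$\beta=\|b\|,\qquad \rho=\theta+\max\{\|a^ib^{\varepsilon}\|:|i|\le D,\ \varepsilon=\pm1\}.$$
Choose an integer
$$N>D+2(\rho+\theta+\beta), \tag{4}$$
and let $t=a^Nba^Nba^N$.

A **tip** is a pair $\tau=(y,\varepsilon)\in G\times\{\pm1\}$. Its **opposite** is $\bar\tau=(\bar y,-\varepsilon)$, where $\bar y=yt^\varepsilon$. Associate with $\tau$ the points and lines
$$z=ya^{\varepsilon N},\qquad h=zb^\varepsilon,\qquad B=yH=zH,\qquad M=hH\ne B.$$
In the free group, $B$ and $M$ are the first and the middle line along the path from $y$ to $\bar y$.

The opposite tip has $\bar h=ha^{\varepsilon N}$, so it has the same middle line $M$. We have $d_B(z,M)=d_B(z,h)\le\beta$ and $d_M(y,h)=d_M(z,h)\le\beta$, and likewise for $\bar\tau$. Therefore
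$$d_B(y,M)\ge N-\beta,\qquad d_M(y,\bar y)\ge N-2\beta. \tag{5}$$
Also,
$$d_L(y,M)=d_L(z,h)\le\beta\qquad\text{for }L\notin\{B,M\}. \tag{6}$$

Define the **shadow** $S(\tau)$ and an auxiliary set $V(\tau)$ by
$$S(\tau)=\{x:d_M(x,y)\le\rho\},\qquad V(\tau)=\{x:d_B(x,M)>\theta\}.$$
By (P1),
$$V(\tau)\subsetneq S(\tau). \tag{7}$$
The inclusion is proper because the point $\pi_B(M)$ lies in $S(\tau)$ but not in $V(\tau)$.

**Lemma 6.** *For every line $L\ne M$, one of $S(\tau),S(\bar\tau)$ is a proper subset of $\{x:d_L(x,M)\le\theta\}$.*

*Proof.* By (4) and (5), $d_M(y,\bar y)>2(\rho+\theta)$. After exchanging the two tips if necessary, we have $d_M(y,L)>\rho+\theta$. Every $x\in S(\tau)$ then satisfies $d_M(x,L)>\theta$, and hence $d_L(x,M)\le\theta$. The inclusion is proper because the larger set contains $M$, while $S(\tau)\cap M$ is finite. ∎

**Lemma 7.** *Let $\tau'=(y',\varepsilon')$ be a tip different from $\tau$, with $d_B(y,y')\le D$. Then one of $S(\tau'),S(\bar\tau')$ is a proper subset of $S(\tau)$.*

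*Proof.* We use primes for the objects associated with $\tau'$. There are four cases. In the first three we put one of the two shadows inside $V(\tau)$, which suffices by (7).

*Case 1: $M'=B$.* Each $x\in S(\tau')$ satisfies $d_B(x,y)\le\rho+D$. Hence
$$d_B(x,M)\ge N-\beta-\rho-D>\theta.$$

*Case 2: $B\notin\{B',M'\}$.* By Lemma 6, one of the two shadows consists of points $x$ with $d_B(x,M')\le\theta$. By (6) applied to $\tau'$, these points satisfy $d_B(x,y)\le\theta+\beta+D$. Hence
$$d_B(x,M)\ge N-2\beta-\theta-D>\theta.$$

In the remaining cases $B'=B$. Then $M'\ne B$, and $y'=ya^i$ with $|i|\le D$.

*Case 3: $B'=B$ and $\varepsilon'=-\varepsilon$.* Here $d_B(z,z')\ge2N-D$, so
$$d_B(M,M')\ge2N-D-2\beta>2\theta.$$
Lemma 6, applied to $\tau'$ and $L=B$, puts one of the two shadows inside $V(\tau)$.

*Case 4: $B'=B$ and $\varepsilon'=\varepsilon$.* Now $i\ne0$ and $M'=za^ib^\varepsilon H$. The nontrivial element $za^iz^{-1}$ preserves $B$ and sends $M$ to $M'$. It cannot preserve two lines, so $M'\ne M$. By Lemma 6, one of the two shadows is a proper subset of $\{x:d_M(x,M')\le\theta\}$. This set is contained in $S(\tau)$, because
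$$d_M(y,M')=d_M(z,za^ib^\varepsilon)\le\rho-\theta.\qquad∎$$

### 4.3 Proof of Proposition 5

Say that a family of links is **pinned** by $P\subseteq G$ if each of its cuts meets $P$. We choose $t_m$ and constants $C_m\ge0$ inductively so that the following hold.

- **(I$_m$)** The support of each link of level at most $m$ has $d_L$-diameter at most $C_m$, for every line $L$.
- **(II$_m$)** Let $\mathcal A$ be a finite family of links of level at most $m$, pinned by $P$. For every $x\in\operatorname{supp}\mathcal A$ and every line $L$, some $p\in P$ satisfies $d_L(x,p)\le C_m$.

This suffices. A finite family with no cut is pinned by $\varnothing$, so (II$_m$), for large $m$, forces it to be empty.

Both statements are vacuous for $m=0$, with $C_0=0$. For $m\ge1$, put
$$C=C_{m-1},\qquad r=\max_{f\in F_m}\|f\|,\qquad D=2r+3C.$$
Take $\rho$, $N_m=N$ and $t_m=t$ from §4.2 for this $D$, and set
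$$C_m=C+2r+\|t\|+2\rho.$$
Then (I$_m$) holds.

To a link $(g,m)$ attach the opposite tips $(g,+1)$ and $(gt,-1)$. They correspond to its ends $gF_m$ and $\{gt\}$, respectively. Each tip belongs to exactly one link of level $m$. The end corresponding to $(y,\varepsilon)$ lies within distance $r$ of $y$ in every $d_L$.

Let $\mathcal A$ and $P$ be as in (II$_m$). Let $\mathcal A^+$ consist of the links in $\mathcal A$ of level $m$, and put $\mathcal A^-=\mathcal A\setminus\mathcal A^+$. The family $\mathcal A^-$ is pinned by
$$P'=P\cup\operatorname{supp}\mathcal A^+,$$
since a cut of $\mathcal A^-$ missing $P'$ would be a cut of $\mathcal A$ missing $P$.

**Claim.** *The shadow of every tip of $\mathcal A^+$ meets $P$.*

Suppose not. Among the finitely many tips of $\mathcal A^+$ whose shadows miss $P$, choose $\tau=(y,\varepsilon)$ with inclusion-minimal shadow. Let $E$ be the corresponding end, and let $B=yH$.

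By Lemma 7 and minimality, every other tip $(y',\varepsilon')$ of $\mathcal A^+$ satisfies $d_B(y,y')>D$. By (7), $P$ misses $V(\tau)$. So (4) and (5) give
$$d_B(p,y)\ge N-\beta-\theta>D\qquad(p\in P).$$
Thus $d_B(\cdot,y)$ is at most $r$ on $E$. It exceeds $D-r=r+3C$ on $P$ and on every other end of a link in $\mathcal A^+$.

Apply (II$_{m-1}$) to $\mathcal A^-$, $P'$ and the line $B$. Every $x\in\operatorname{supp}\mathcal A^-$ satisfies
$$d_B(x,y)\le r+C\qquad\text{or}\qquad d_B(x,y)>r+2C.$$
By (I$_{m-1}$), no link of $\mathcal A^-$ has points of both kinds in its support. Therefore
$$W=\{x:d_B(x,y)\le r+C\}$$
is a cut of $\mathcal A$, separating the link to which $\tau$ belongs. This cut misses $P$, a contradiction. The claim follows.

Now fix a link of $\mathcal A^+$, with middle line $M$, and fix a line $L$.

- If $L=M$, the claim gives $p\in P$ with $d_L(y,p)\le\rho$, for either tip $(y,\varepsilon)$ of the link.
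- If $L\ne M$, Lemma 6 gives a tip $(y,\varepsilon)$ of the link whose shadow has $d_L$-diameter at most $2\theta$. That shadow contains $y$ and, by the claim, some $p\in P$.

In both cases every point of the link's support is within $d_L$-distance $r+\|t\|+2\rho$ of $P$. Finally, every point of $\operatorname{supp}\mathcal A^-$ is within $d_L$-distance $C$ of $P'$. This proves (II$_m$). ∎

## 5. Proof of Theorem A

Proposition 2 gives necessity, and gives $\Phi(n)\le s(n)$.

Suppose $\mathbf k$ is not forcing. The case $\mathbf k=0$ is trivial, so assume $\mathbf k\ne0$. Pulling a partition back along a surjective homomorphism preserves the numbers $\operatorname{cov}(A_iA_i^{-1})$. By §4.1, we may therefore assume that $G$ is countable and has a projection system.

Enumerate as $(i(j),F_j)_{j\ge1}$ all pairs $(i,F)$ with $F\subseteq G$ and $1\le|F|\le k_i$. Choose the elements $t_j$ by Proposition 5. By Proposition 3, some colouring $\chi$ respects all links. Put
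$$A_i=\{g^{-1}:\chi(g)=i\}.$$

Let $i=i(j)$, and suppose $t_j\in F_jA_iA_i^{-1}$. Then $t_j=fx^{-1}y$ with $f\in F_j$ and $\chi(x)=\chi(y)=i$. For $g=xf^{-1}$ we have $gf=x$ and $gt_j=y$. So colour $i$ occurs on both ends of the link $(g,j)$, a contradiction.

Hence $FA_iA_i^{-1}\ne G$ whenever $|F|\le k_i$. Taking all $k_i=s(n)-1$ gives $\Phi_G(n)\ge s(n)$. ∎

## 6. The size of $s(n)$

From now on $\mathbf k=(k,\dots,k)$.

### 6.1 Lower bounds

To show that $\mathbf k$ is not forcing, it suffices to find a set $R\subseteq\mathbb N^n\setminus\{0\}$ such that
$$x=\sum_{j=1}^nr^{(j)},\quad r^{(j)}\in R\cup\{e_j\},\quad x_i\le k\quad\Longrightarrow\quad x-x_ie_i\in R. \tag{8}$$
Indeed, (8) implies $R_j\subseteq R\cup\{e_j\}$ for all $j$.

**Lemma 8.** *Let $n=q+m$ with integers $q,m\ge1$, and let $\lambda\ge1$ be real. Then*
$$s(n)>\psi:=(q-\lambda)\lambda^m+\sum_{p=0}^{m-1}\lambda^p.$$

*Proof.* Let $k\le\psi$. Put $w_j=\lambda^{\min(j-1,m)}$ for $1\le j\le n$, so that $\sum_jw_j=\psi+\lambda^{m+1}$. For a permutation $\sigma$, let $f_\sigma(x)=\sum_jw_{\sigma(j)}x_j$. Define
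$$R=\{r\in\mathbb N^n:f_\sigma(r)\ge\lambda^m\text{ for all }\sigma\}.$$

Let $x$ and $i$ be as in (8), and put $r=x-x_ie_i$. For every $\sigma$ we have $f_\sigma(r^{(j)})\ge w_{\sigma(j)}$, and hence $f_\sigma(x)\ge\psi+\lambda^{m+1}$.

Given $\sigma$, define $\sigma'$ by moving $i$ to position $1$ and moving each index that preceded it up one position. This multiplies each weight by at most $\lambda$. Therefore
$$\lambda f_\sigma(r)\ge f_{\sigma'}(r)=f_{\sigma'}(x)-x_i\ge\lambda^{m+1}.$$
So $r\in R$, and (8) holds. ∎

**Proof of Corollary B.** By Theorem A, it suffices to show $s(n)>n$. For $n\ge5$, Lemma 8 with $q=\lambda=2$ gives $s(n)\ge2^{n-2}>n$.

The value $s(4)=5$ appears in [3]. Here is a direct proof of the inequality we need. Let $n=k=4$, and let $R$ consist of all vectors with coordinate sum at least $3$, except $3e_1,\dots,3e_4$. We check (8).

- If no summand is in $R$, then $x-x_ie_i$ is a sum of three distinct unit vectors, so it lies in $R$.
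- If at least two summands are in $R$, then $x$ has coordinate sum at least $8$. So $x-x_ie_i$ has coordinate sum at least $4$.
- If exactly one summand $r$ is in $R$, the other three are distinct unit vectors. Thus $x-x_ie_i$ has at least two nonzero coordinates, and it lies in $R$ unless its coordinate sum is $2$. In that event $e_i$ is one of the three unit vectors and $r=ce_i$ with $c\ge4$. This contradicts $x_i\le4$.

Hence $s(4)\ge5$. ∎

### 6.2 An upper bound

Fix $1\le q\le n-1$ and put $m=n-q$. For integers $0\le c\le q-1$, define $T_c:\mathbb N^2\to\mathbb N^2$ by
$$T_c(u,v)=\bigl(1+(q-c)u+cv,\ \ 1+(q-1-c)u+cv\bigr).$$
These maps are monotone and take values in $\{u\ge v\}$. On that set, $T_c\le T_{c-1}$ for $c\ge1$. Let $\ell(q,c)$ be the first coordinate of $T_c^{\,m-1}(c+2,c+2)$.

**Lemma 9.** *For $n\ge2$, we have $s(n)\le\max_{q,c}\ell(q,c)$.*

*Proof.* Let $k$ be this maximum. For a given $q$, call $w\in\mathbb N^m$ **available** if, padded with $q$ zeros, it belongs to $R_j$ for all $j>m$. By symmetry under permutations of the colours, it is enough to check one such $j$.

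Suppose that $x\in\mathbb N^m$ is $(1,\dots,1)$ plus a sum of $q-\delta$ available vectors, where $\delta\in\{0,1\}$. Then $(x,\delta,0,\dots,0)\in\Sigma$. If $x_m\le k$, we may delete coordinate $m$ and cyclically permute the first $m+1$ coordinates. This shows that
$$(\delta,x_1,\dots,x_{m-1})\ \text{ is available.} \tag{9}$$

Define $g_q\in\mathbb N^m$ by $g_q(1)=1$ and $g_q(p+1)=1+(q-1)g_q(p)$. The vector $g_1=(1,\dots,1)$ is available because $k\ge1$. We show that if $g_q$ is available, then either $q<n-1$ and $g_{q+1}$ is available, or $q=n-1$ and $\mathbf k$ is forcing.

A **state** is a list $(z_1,\dots,z_m)$ of pairs whose first coordinates form an available vector, and whose second coordinates do too. Call a state **$c$-bounded** if
$$T_cz_p\le T_c^{\,p-1}(c+2,c+2)\qquad(1\le p\le m).$$
In a $c$-bounded state, both coordinates of $T_cz_m$ are at most $k$. Applying (9) with $\delta=0$ and with $\delta=1$ shows that
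$$\bigl((0,1),\,T_cz_1,\dots,T_cz_{m-1}\bigr)$$
is a state. It is again $c$-bounded, since $T_c(0,1)=(c+1,c+1)$. After $m$ such moves we reach the state
$$z_p=T_c^{\,p-1}(0,1)\qquad(1\le p\le m). \tag{10}$$

If $c\ge1$, the state (10) is $(c-1)$-bounded. Indeed, $T_{c-1}z_1=(c,c)$, and for $p\ge2$ we have
$$z_p=T_c^{\,p-2}(c+1,c+1)\le T_{c-1}^{\,p-2}(c+1,c+1).$$

Start with the state $z_p=(g_q(p),g_q(p))$. It is $(q-1)$-bounded, because $z_p\le T_{q-1}^{\,p-1}(1,1)$ and $T_{q-1}(1,1)=(q+1,q)$. We can therefore reach (10) successively for $c=q-1,q-2,\dots,0$.

For $c=0$, the first coordinates in (10) form the vector $(0,1,1+q,1+q+q^2,\dots)$ of length $m$. If $m=1$, this is the zero vector, so $\mathbf k$ is forcing. Otherwise, moving the initial zero to position $m$ shows that $g_{q+1}$ is available. ∎

We shall use the elementary identity and bounds
$$\frac{q^{m+1}}{e(m+1)}\ \le\ \max_{0\le\lambda\le q}(q-\lambda)\lambda^m=\frac{q^{m+1}m^m}{(m+1)^{m+1}}\ \le\ \frac{q^{m+1}}{em}. \tag{11}$$
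The maximum is attained at $\lambda=qm/(m+1)$.

**Lemma 10.** *We always have $\ell(q,c)\le nq^m$. If $q\ge3$, then*
$$\ell(q,c)\le\frac{q-1}{q-2}\left(\frac1{em}+\frac3{q^2}\right)q^{m+1}.$$

*Proof.* Write $(u_p,v_p)=T_c^{\,p}(c+2,c+2)$. Then $u_0\le q+1$ and $u_{p+1}\le1+qu_p$. So $u_{m-1}\le1+q+\dots+q^m\le nq^m$.

Now let $q\ge3$. Choose $\mu\in[0,1]$ with $\mu(q-\mu)=c$, and put $\lambda=q-\mu\ge2$. Set $E_p=(1-\mu)u_p+\mu v_p$. Direct substitution gives
$$E_0=u_0=\mu\lambda+2,\qquad E_{p+1}=1+\lambda E_p,\qquad u_{p+1}=E_{p+1}+\mu u_p.$$
Hence $E_{m-1}\le\mu\lambda^m+3\lambda^{m-1}$, and
$$u_{m-1}=\sum_{j=0}^{m-1}\mu^jE_{m-1-j}\le E_{m-1}\sum_{j\ge0}\lambda^{-j}\le\frac{q-1}{q-2}\,E_{m-1}.$$
Apply (11) to $\mu\lambda^m$. ∎

### 6.3 Proof of Theorem C

By Theorem A, $\Phi(n)=s(n)$.

*Lower bound.* For $2\le q\le n-1$, apply Lemma 8 with $\lambda=qm/(m+1)\ge1$. By (11),
$$s(n)>\frac{q^{\,n+1-q}}{en}.$$
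For $q\in\{1,n\}$ the right side is less than $1\le s(n)$. Thus $s(n)>Q(n)/(en)$.

*Upper bound.* Taking $q=\lceil n/\log n\rceil$ shows that
$$\log Q(n)\ge n\log n-O(n\log\log n).$$
We split the maximum in Lemma 9 into three ranges of $q$.

If $q<n^{2/3}$, then $\log q^m\le\frac23n\log n$. If $q>n/\sqrt{\log n}$, then $\log q^m\le n\log n-n\sqrt{\log n}$. In both ranges, the first bound of Lemma 10 gives $\ell(q,c)=o(Q(n)/n)$ uniformly.

In the remaining range we have, uniformly, $q\to\infty$, $m\sim n$ and $q^{-2}=o(1/n)$. The second bound of Lemma 10 gives
$$\ell(q,c)\le(1+o(1))\frac{Q(n)}{en}.$$
Lemma 9 completes the proof. ∎

## 7. Further consequences

**Comparison with (2).** The concave function $(n+1-x)\log x$ has its maximum at a point $x\sim n/\log n$, near which its second derivative tends to zero. Hence $\sup_{1<x<n}x^{n+1-x}\sim Q(n)$. It also follows that the explicit upper bound in (2) is at least
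$$(1-o(1))\frac{Q(n)\log n}{n}=(e-o(1))\,\Phi(n)\log n.$$

The expression defining $\phi(n)$ is at most $nx^n=o(Q(n)/n)$ when $1<x\le n^{2/3}$. It is at most $2x^{n-x-1}=O(Q(n)n^{-4/3})$ when $n^{2/3}<x<n$. Therefore $s(n)/\phi(n)\to\infty$.

**Small values.** The calculations reported in [2, 3], partly by computer, give $s(n)$ for $n\le7$ and the bound $s(8)\le136$. Lemma 8 with $q=m=4$ and $\lambda=3.4$ gives $s(8)>135.4$. Together with those calculations, which are not used elsewhere in this paper, Theorem A yields:

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $\Phi(n)$ | 1 | 2 | 3 | 5 | 9 | 19 | 47 | 136 |

**Versions with ideals.** Protasov also asked his question for the sets $\{g:gA\cap A\text{ is infinite}\}$. Versions for general invariant ideals on $G$-spaces appear in [1, 2, 3]; see also [7]. For a group acting on itself, all these difference sets are contained in $AA^{-1}$, so our partitions are counterexamples to these versions too. The upper bound $s(n)$ holds for them by [3], and it is therefore optimal there as well.
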